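\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Location of the Ising Critical Point and Fate of the Continuous Supersolid\\ in the Three-Body Constrained Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attractive lattice bosons with a three-body constraint have been predicted to show an Ising quantum critical point and an approximate continuous supersolid at unit filling. We treat both by systematic expansions. The critical point lies at filling $n=4/3+76/(243z)+\dots$, where $z$ is the coordination number, while at unit filling the transition is strongly first order for large $z$. At fourth order in the hopping, the supersolid degeneracy is lifted only by ring exchange on plaquettes. This term can be removed by lattice geometry. At large $z$, cancelling it by flux produces a true supersolid phase.
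\end{abstract}
\maketitle

Three-body loss in an optical lattice suppresses triple occupancy and thereby stabilizes bosons with attractive interactions \cite{Daley}. The resulting gas has an atomic superfluid (ASF) and a dimer superfluid (DSF) phase. Diehl, Baranov, Daley and Zoller \cite{DBDZ,DBDZlong} predicted two effects beyond mean field in this system. The ASF-DSF transition, which is generically driven first order by phonons \cite{LP,FB,RWP}, should become a true Ising transition near unit filling. At strong attraction, superfluid and charge-density wave (CDW) order should be degenerate, up to a small bond anisotropy $1-\lambda=8(z-1)(J/U)^2$. Later mean field and Monte Carlo work mapped out the phase diagram and found first order transitions \cite{LeeYang,BW1,BW2,CNY}. To our knowledge it neither located the Ising point nor reexamined the anisotropy.

Here we do both, and both answers differ from the original ones. (i) The \emph{Ising quantum critical point} (QCP) is the tip of the ASF lobe, at
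\begin{equation}
n_*=\frac43+\frac{76}{243z}+O(z^{-2}),\quad
\frac{|U_*|}{J}=6z-\frac{86}{27}+O(z^{-1}).\label{main}
\end{equation}
We also obtain the scaling form of the energy around it, which gives the width of the near-critical region. (ii) The anisotropy of the \emph{continuous supersolid} is a four-site ring exchange. It vanishes on lattices without plaquettes, and it can be tuned through zero by flux. In the latter case we find a stable supersolid at large $z$, with onsite interactions only.

We first state two rigorous facts about the model. We then set up a $1/z$ expansion that copes with the degeneracy of the dimer states, derive results (i) and (ii), and close with their experimental consequences.

\textit{Constrained model} -- With $a_i^{\dagger3}=0$ and $U<0$, the Bose-Hubbard Hamiltonian is, up to a constant,
\begin{equation}
H=-J\sum_{\langle ij\rangle}(a_i^\dagger a_j+\mathrm{h.c.})+\sum_i\big[\Delta\hat p_i-\nu(\hat n_i-1)\big].\label{H}
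\end{equation}
Here $\hat p=|1\rangle\langle1|$, $\Delta=|U|/2$, $\nu=\mu-U/2$, and each bond is counted once. The lattice is hypercubic, $z=2d$, unless stated otherwise. The hopping has amplitude $J$ for $10\leftrightarrow01$, $2J$ for $12\leftrightarrow21$, and $\sqrt2J$ for $11\leftrightarrow20,02$.

The ASF region is bounded in every dimension. If $q=8zJ/|U|<1$, then at any chemical potential and temperature
\begin{equation}
0\le\langle a_i^\dagger a_j\rangle\le\frac{4q^{|i-j|}}{1-q},\label{decay}
\end{equation}
where $|i-j|>0$ is the graph distance. The proof isolates an open worldline, as has been done for the Fermi-Hubbard model \cite{Mott}.

Expand $\mathrm{Tr}\,e^{-\beta H}a_i^\dagger a_j$ in $J$. All histories have nonnegative weight. A hop changes the parity of two sites and a source that of one. The time intervals with occupation 1 therefore form closed lines and a single open line from $j$ to $i$. Fix the open line, with $k$ hops and interval lengths $\tau_0,\dots,\tau_k$. On it, replace the state $1$ by whichever state $\bar n\in\{0,2\}$ has the lower energy. This raises the weight by at least $e^{\Delta\sum\tau_l}$. Each hop on the line becomes an insertion of
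\[
\sqrt2J|\bar n\bar n\rangle(\langle02|+\langle20|)\quad\text{or}\quad
J(|0\bar n\rangle\langle\bar n0|+2|2\bar n\rangle\langle\bar n2|),
\]
or of an adjoint, all of norm $2J$. The two sources have norm at most $\sqrt2$. The modified histories are distinct terms in the nonnegative expansion of the time-ordered trace with these insertions. By H\"older's inequality that trace is at most $2(2J)^k\,\mathrm{Tr}\,e^{-\beta H}$. There are at most $2(2z)^k$ choices of neighbors and time directions, and the $k$ free times integrate to at most $\Delta^{-k}$. Summing over $k\ge|i-j|$ gives Eq.~(\ref{decay}).

The second fact concerns $z\to\infty$ at fixed $zJ$. Product states then give the exact ground state energy per site, with an error $O(z^{-1/3})$ \cite{BH}. Uniform ones suffice, because $2\,\mathrm{Re}\langle a_i\rangle^*\langle a_j\rangle\le|\langle a_i\rangle|^2+|\langle a_j\rangle|^2$. We write them as
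\[
|G\rangle=\cos\eta|g\rangle+\sin\eta|1\rangle,\quad |g\rangle=\cos\theta|0\rangle+\sin\theta|2\rangle ,
\]
and set $p=\sin^2\eta$, $m=-\cos2\theta$, $S=\sin2\theta$. The energy per site is
\begin{align}
e_0&=\Delta p-zJf\,p(1-p)-\nu m(1-p),\label{e0}\\
f&=(\cos\theta+\sqrt2\sin\theta)^2=3\cos^2(\theta-\theta_0),\nonumber
\end{align}
with $\tan\theta_0=\sqrt2$, and the filling is $n=1+m(1-p)$.

The curve $\Delta=zJf$ is the familiar Gutzwiller boundary \cite{Daley}. However, a state with $p=0$ and $0<n<2$ minimizes $e_0$ only if $\nu=0$ and $\Delta\ge zJ\max f$. At $z=\infty$, the DSF of \emph{every} filling therefore ends at $|U|=6zJ$. The ASF that appears there has $\theta=\theta_0$, that is, $n=4/3$. At any other filling the gas phase separates.

\emph{Formalism: Expansion in $1/z$ with a slow dimer mode} -- At $p=\nu=0$ the energy (\ref{e0}) does not depend on $\theta$. Finite $z$ lifts this degeneracy, so the usual $1/z$ expansion for lattice bosons \cite{NS} needs an additional ingredient. We hold $\Delta$ and $zJ$ fixed, take $\nu=O(J)$, and work near the transition, where $\Delta=zJf+O(J)$ and $\eta^2\lesssim1/z$.

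A site has two excitations, the atom $|A\rangle=\partial_\eta|G\rangle$ and the dimer flip $|F\rangle=\partial_\theta|g\rangle$. With a prime denoting $\partial_\theta$ and $\rho=f'/2f$,
\begin{equation}
a+a^\dagger=\sqrt f\,\big(|g\rangle+\rho|F\rangle\big)\langle1|+\mathrm{h.c.}\label{X}
\end{equation}
Virtual atom pairs generate a Heisenberg exchange $J_{\rm ex}=2J^2/\Delta$ between the dimer pseudospins \cite{DBDZ}, which we rederive in (ii). At $\eta=0$ the energy per site is then $-zJ^2(1-m^2)/2\Delta-\nu m$, so that
\begin{equation}
\nu=zJ^2m/\Delta.\label{nu}
\end{equation}
As in any canted antiferromagnet, one flip costs $zJ_{\rm ex}/2$, whatever the value of $m$. We add this to the mean field operator $\Delta\hat p-zJ\langle a\rangle(a+a^\dagger)$. Relative to $|G\rangle$, the onsite matrix elements are
\begin{gather}
\epsilon_A=\Delta(1+2\eta^2),\qquad\epsilon_{AF}=-\Delta\rho\eta,\nonumber\\
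\epsilon_F=zJ^2/\Delta+\Delta\eta^2.\label{eps}
\end{gather}
The flip is slower than the atom by a factor of order $z$.

The remaining part of the hopping admixes to each bond the state $u|AA\rangle+w|FF\rangle+v(|AF\rangle+|FA\rangle)$. The hopping matrix elements from $|GG\rangle$ to these states are
\begin{gather}
V_{AA}=-\sqrt2JS+2Jf\eta^2,\qquad V_{AF}=-\tfrac12JS\eta,\nonumber\\
V_{FF}=\sqrt2JS(\eta^2+u).\label{V}
\end{gather}
In $V_{FF}$ we have included the indirect process $GG\to AA\to FF$. It is of order $z^{-2}$, but it is divided by $\epsilon_F=O(1/z)$. Thus $w$ and $u$ are both $O(1/z)$. The energy per site is $e_0+(z/2)\min E_b$, where
\begin{align}
E_b={}&2V_{AA}u+2\epsilon_Au^2+2V_{FF}w+2\epsilon_Fw^2\nonumber\\
&+4v\big[V_{AF}+\epsilon_{AF}(u+w)\big]+2\Delta v^2.\label{Eb}
\end{align}

Equation (\ref{Eb}) is complete for our purposes. Single-site excitations are absorbed by taking $|G\rangle$ to be an eigenvector of the one-site density matrix. A connected cluster of $k$ bonds is excited with amplitude $O(z^{-k})$, and there are $O(z^k)$ such clusters per site. The omitted terms, including the hopping of excitations, therefore change the $\eta$ dependence of the energy by $O(\eta^2/z^2)$.

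\emph{Application of the formalism} -- At $\eta=0$, minimizing Eq.~(\ref{Eb}) gives $u=\bar u/z$ and $w=\bar w/z$, with
\[
\bar u=S/(\sqrt2f),\qquad\bar w=-S^2/2 .
\]
A site is in the state $A$ with probability $zu^2$ and in $F$ with probability $zw^2$. Since $\hat n-1$ has expectation $m,0,-m$ in $G,A,F$,
\begin{equation}
n-1=m\big[1-(\bar u^2+2\bar w^2)/z\big].\label{n}
\end{equation}
Next we eliminate $v$ and collect the terms of order $\eta^2$, using Eq.~(\ref{nu}) in $e_0$. They sum to $(\Delta-zJf+\Delta\Gamma/z)\eta^2$, where
\begin{align}
\Gamma={}&2\bar u+2\bar u^2+2\bar u\bar w+\bar w^2+m^2/f^2\nonumber\\
&-\big[\bar u/\sqrt2+\rho(\bar u+\bar w)\big]^2 .\label{Gamma}
\end{align}
The DSF thus becomes unstable to atomic condensation at
\begin{equation}
|U_c|=2Jf\,(z-\Gamma)+O(J/z).\label{Uc}
\end{equation}
Equations (\ref{n})--(\ref{Uc}) give the instability line at all fillings.

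Its endpoints can be checked against the two-body problem. At $n=0$ it gives $|U_c|=2J(z-1)$. This agrees with the dimer binding threshold $2zJ/|U|=\int_k(1-\gamma_k)^{-1}=1+1/z+\dots$, where $\gamma_k=d^{-1}\sum_a\cos k_a$. At $n=2$ it gives $J(4z-1)$. This is where the di-hole energy $-zJ_{\rm ex}$ meets the two-hole threshold $2(\Delta-2zJ)$.

The shift is not confined to low density, as was concluded in Ref.~\cite{DBDZ}. At $n=1$ we find $|U_c|/J=5.83z-3.46$. On the square lattice this is $19.9$, compared with $23.3$ in mean field theory. Monte Carlo simulations at $\mu=U/2$, close to unit filling, give about $18$ \cite{BW1,BW2}. The first correction accounts for roughly two thirds of the difference.

\emph{(i) Ising quantum critical point.} At low energies the Ising field $\varphi$ has a mass term $r(\mu,U)\varphi^2/2$. It couples to the condensate phase $\pi$ through $\mathrm i\kappa\varphi^2\partial_\tau\pi$. In $d=2,3$ this coupling drives the transition first order, so a QCP requires $r=\kappa=0$ \cite{FB,RWP,DBDZ}. As in these works we use time-dependent gauge invariance, by which $\mu$ and $\partial_\tau\pi$ occur only as $\mu+\mathrm i\partial_\tau\pi$. Applied to the Ising mass it gives $\kappa=\partial_\mu r/2$. Along the line $r=0$, therefore,
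\begin{equation}
\kappa=-\tfrac12\,\partial_Ur\;\frac{dU_c}{d\mu}.\label{kappa}
\end{equation}
The decoupling point is the extremum of the phase boundary. This statement does not rely on large $z$.

By Eq.~(\ref{X}), the bare vertex between the Ising and density modes is proportional to
\[
f\rho=\sqrt2\,(1-n)+\tfrac12\sqrt{n(2-n)}.
\]
The first term comes from dimer splitting and is the one used in Ref.~\cite{DBDZ}. The second arises because an unpaired atom hops twice as fast among dimers as among empty sites. It is of the same order, and it moves the zero from $n=1$ to $n=4/3$.

To find the $1/z$ correction we maximize Eq.~(\ref{Uc}). At $\theta_0$ we have $f=3$, $f'=0$, $f''=-6$, and
\begin{align*}
(m,\rho,\bar u,\bar w)&=\big(\tfrac13,\,0,\,\tfrac29,\,-\tfrac49\big),\\
(m',\rho',\bar u',\bar w')&=\big(\tfrac{4\sqrt2}3,\,-1,\,-\tfrac{\sqrt2}9,\,\tfrac{4\sqrt2}9\big).
\end{align*}
Hence $\Gamma=43/81$ and $\Gamma'=-28\sqrt2/81$. The maximum moves by $\delta\theta=-\Gamma'/2z$, so $m$ increases by $112/243z$. The depletion in Eq.~(\ref{n}) subtracts $36/243z$. This yields Eq.~(\ref{main}). Fluctuations push the QCP further away from unit filling.

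We must still show that the tip is not preempted by an ordinary first order transition. This needs checking, because the slow flips change the quartic coupling by a relative amount of order one, even as $z\to\infty$. We introduce the scaling variables
\[
y=z\eta^2,\quad x=\sqrt z\,(m-\tfrac13),\quad\delta=(|U|-|U_*|)/2J ,
\]
and let $x_0$ be the value of $x$ given by Eq.~(\ref{nu}). To leading order $x_0=\sqrt z\,(n-n_*)$, with $n$ the filling of the DSF. Near the tip $f=3-27x^2/32z$. Minimizing over $w$, now without expanding in $y$, contributes
\[
-\frac{zV_{FF}^2}{4\epsilon_F}=-\frac{4J}{3z}\frac{(2/9+y)^2}{1+9y}
=\mathrm{const}-\frac{4J}{3z}\frac{y^2}{1+9y}.
\]
The other $\eta$-dependent terms of $E_b$ are linear in $y$ at this order and are contained in $U_*$. Up to terms independent of $x$ and $y$,
\begin{equation}
\frac{ze}{J}=\frac{(x-x_0)^2}{6}+\Big(\delta+\frac{bx^2}{6}\Big)y+3y^2-\frac{4y^2}{3(1+9y)},\label{scaling}
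\end{equation}
where $b=81/16$. The minimum over $x$ is at $x=x_0/(1+by)$, which leaves
\[
\frac{ze}{J}=\Big(\delta+\frac{bx_0^2}{6}\Big)y+y^2\Big[3-\frac{4/3}{1+9y}-\frac{b^2x_0^2/6}{1+by}\Big].
\]
The square bracket increases with $y$. The transition is therefore continuous exactly when the bracket is nonnegative at $y=0$. At the tip it equals $5/3$. The flips remove $4/9$ of the mean field quartic coupling, and the QCP survives. The bracket changes sign at $b^2x_0^2=10$, which gives two tricritical fillings,
\begin{equation}
n_\pm=n_*\pm\frac{16\sqrt{10}}{81\sqrt z}\approx n_*\pm\frac{0.62}{\sqrt z}.\label{window}
\end{equation}

For $|x_0|\gg1$ the energy reduces to $x_0^2/6+\delta y+3y^2$, and the transition occurs at $\delta=-\sqrt2|x_0|$. Only $e_0$ and the exchange energy enter here. The latter is exactly quadratic in $m$, so the result holds up to $|x_0|\sim\sqrt z$. At unit filling the DSF thus ends at
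\[
|U|/J=6z-\tfrac23\sqrt{2z}+O(1),
\]
with a density jump that tends to $1/3$.

Between $n_-$ and $n_+$ the transition is continuous at this order. In $d=2,3$, long-wavelength fluctuations make it weakly first order except at $n_*$. In the standard estimate \cite{LP,FB}, this happens at the length $\xi$ where $\kappa^2$ times the Ising specific heat reaches order one. With $\kappa\propto n-n_*$ one finds $\xi\sim|n-n_*|^{-11.4}$ in $d=2$ and $\ln\xi\sim|n-n_*|^{-6}$ in $d=3$.

\emph{(ii) Continuous supersolid.} We now expand in $J/|U|$ on any bipartite lattice, with $z$ arbitrary. Regard $|2\rangle,|0\rangle$ as the states $\uparrow,\downarrow$ of a pseudospin and $|1\rangle$ as a scalar. Reverse the sign of $|0\rangle$ on one sublattice. The hopping splits into $T_++T_0+T_-$, which change the number of singly occupied sites by $2,0,-2$.

On a bond, $T_+$ is $\sqrt2J|11\rangle\langle\varepsilon|$ up to a sign, where $|\varepsilon\rangle=|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle$. Hence $T_\pm$ are exactly $SO(3)$ invariant. At fixed particle number, the symmetry is broken only by $T_0$. This term moves a pseudospin onto a neighboring singly occupied site and acts on it with $-JN$, where
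\begin{equation}
N=\mathrm{diag}(2,-1)=\tfrac12(1+3\sigma^z).\label{N}
\end{equation}

The strong coupling expansion has the standard form \cite{MGY}. The second order term $-T_-T_+/|U|$ is the Heisenberg antiferromagnet $H_{\rm AF}$ with $J_{\rm ex}=4J^2/|U|$. Odd orders vanish. The fourth order term is
\[
\frac{T_-T_+T_-T_+-\tfrac12T_-T_-T_+T_+-T_-T_0T_0T_+}{|U|^3}.
\]
Only its last part, which we call $W$, breaks $SO(3)$.

The operator $T_0T_+$ leaves atoms on two sites $i,k$ with a common neighbor $j$. Its amplitude is $\sqrt2J^2R_jN_k(1+P_{ik})$. Here $P_{ik}$ exchanges two pseudospins, while $R_j$ applies $\langle\varepsilon|_{ij}$ and then moves the pseudospin at $k$ to $j$. For a second common neighbor $l$ one has $N_kR_l^\dagger R_j=R_l^\dagger R_jN_l$. Therefore
\begin{align}
W=-\frac{2J^4}{|U|^3}\sum_{\{i,k\}}&(1+P_{ik})\Big[\sum_jR_j^\dagger R_jN_k^2\nonumber\\
&+\sum_{j\ne l}R_l^\dagger R_jN_kN_l\Big](1+P_{ik}).\label{W}
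\end{align}
Since $N^2=(5+3\sigma^z)/2$, the first sum contains only scalars and vectors under $SO(3)$. The product $\sigma^z_k\sigma_l^z$ occurs only in the second sum, where $i,j,k,l$ form a plaquette.

Consider the fully quantum N\'eel state of $H_{\rm AF}$, whose existence is established on hypercubic lattices with $d\ge2$ \cite{KLS,Chadha}. Select it by a small staggered field $h$ at an angle $\Theta$ to the $z$ axis. The CDW and DSF amplitudes are proportional to $\cos\Theta$ and $\sin\Theta$. The vector part of $W$ has zero expectation, because exchanging the sublattices reverses the N\'eel vector and preserves $W$. The energy per site is thus
\begin{equation}
e(\Theta)=\mathrm{const}-K\sin^2\Theta,\label{K}
\end{equation}
and \emph{only plaquettes contribute to $K$}. On the honeycomb and diamond lattices $K=0$, so the degeneracy holds through fifth order in $J$. On the chain there is likewise no quadrupolar term at this order. This fits the nearly equal DSF and CDW correlations found numerically in Ref.~\cite{DBDZ}, and it parallels a hidden symmetry of the spin-1 XY chain \cite{KHN}.

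The sign of $K$ can be found exactly. Quantize each spin along its local N\'eel direction, with phases such that $|\varepsilon\rangle=|{+}{+}\rangle+|{-}{-}\rangle$. The Gibbs state is then a positive sum over loops \cite{AN}. A stretch of loop of duration $\ell$ carries the matrix $D=e^{h\ell\sigma^z}$, and $R_j$ and $P_{ik}$ merely reconnect lines. The two $\sigma^z$ factors in Eq.~(\ref{W}) sit on lines that change sublattice. In the new basis each becomes $M=\sin\Theta\,\sigma^z-\cos\Theta\,\sigma^x$. If both lie on one loop, its weight is
\begin{align*}
\mathrm{Tr}\,D_1MD_2M={}&2\sin^2\Theta\cosh h(\ell_1+\ell_2)\\
&+2\cos^2\Theta\cosh h(\ell_1-\ell_2).
\end{align*}
On separate loops they give $4\sin^2\Theta\sinh h\ell_1\sinh h\ell_2$. Both weights are nondecreasing in $\sin^2\Theta$, so $K\ge0$. At this order, ring exchange never favors the CDW.

At large $z$ we can use the product N\'eel state. Each $1+P_{ik}$ then gives $2$, and each $N$ in the plaquette term gives $\frac32\sin\Theta$. A plaquette occurs four times in Eq.~(\ref{W}), so it contributes $-72J^4\sin^2\Theta/|U|^3$. There are $z(z-2)/8$ plaquettes per site. The second Goldstone mode acquires the gap $\omega=(2K/\chi_\perp)^{1/2}$, where the transverse susceptibility is $\chi_\perp=1/(2zJ_{\rm ex})$ \cite{HH}. Up to relative corrections $O(1/z)$,
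\begin{equation}
K=9z(z-2)\frac{J^4}{|U|^3},\qquad\omega=12z\sqrt{z-2}\,\frac{J^3}{U^2}.\label{gap}
\end{equation}
A bond anisotropy with the same effect would be $1-\lambda=18(z-2)(J/U)^2$. The gap is larger, by one power of $|U|/J$, than the estimate in Ref.~\cite{DBDZ}.

Because $K$ is a ring exchange, it is sensitive to flux. Reversing the sign of some hopping amplitudes leaves $H_{\rm AF}$ unchanged, but it reverses the contribution of every plaquette with flux $\pi$. When $K$ is tuned near zero, the next term decides the ground state:
\begin{equation}
e(\Theta)=\mathrm{const}-K\sin^2\Theta+K_4\sin^4\Theta.\label{K4}
\end{equation}
A positive $K_4$ gives an intermediate phase with both orders \cite{LF}. We now show that this happens.

Take $d$ large and even, and divide the lattice directions into two equal groups. Put flux $\pi$ through each plaquette whose two directions belong to the same group, and no flux through the others. Let the squared hopping be $J^2(1\pm\zeta)$ in the two groups. Summing the plaquettes with their signs gives
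\[
K\simeq36\big[d(1+\zeta^2)-d^2\zeta^2\big]J^4/|U|^3.
\]
At $\zeta=0$ all plaquettes are equivalent in $H_{\rm AF}$ and those without flux are in the majority, so $K>0$ including quantum corrections. These corrections change the bracket by at most $O(d)$. Hence $K$ changes sign at some $\zeta=O(d^{-1/2})$.

At sixth order, a $\sin^4\Theta$ term requires four factors $N$ on four different pseudospins. The two atoms must therefore travel around a ring of six distinct sites. They can be created on any of its six bonds, and they can share the four hops in $2^4$ ways. The ring contributes
\[
-6\cdot2^4\cdot2\cdot\big(\tfrac32\sin\Theta\big)^4\frac{\prod J_{ij}}{|U|^5}=-972\sin^4\Theta\,\frac{\prod J_{ij}}{|U|^5}.
\]
To leading order in $z$, the rings through a site are traced by the walks $abc\bar a\bar b\bar c$ and by the three cyclic variants of $ab\bar ac\bar b\bar c$. Here $a,b,c$ are steps along different axes and a bar reverses a step. Each pattern has about $z^3$ realizations, and each ring is counted 12 times in the sum over sites.

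Let $s_{ab}=\pm1$ be the sign of a plaquette. The two kinds of walk carry the signs $s_{ab}s_{bc}s_{ca}$ and $s_{ab}s_{bc}$. The first is always $-1$, since either one or all three of the pairs lie within a group. The second averages to zero at large $d$. Thus
\begin{equation}
K_4\simeq81z^3J^6/|U|^5>0.
\end{equation}
The second order effect of $W$ is smaller. Uniform canting is excluded by the condition $n=1$. The largest remaining matrix elements flip neighboring pseudospins and are $O(zJ^4/|U|^3)$, which gives $O(z^2J^6/|U|^5)$ per site.

For large $d$ and sufficiently strong attraction, the ground state at $0<K<2K_4$ therefore has
\begin{equation}
\sin^2\Theta=K/2K_4 .\label{SS}
\end{equation}
It spontaneously breaks both the phase symmetry and the sublattice symmetry. This supersolid occupies a finite interval of $\zeta$, across which the order rotates continuously from pure DSF to pure CDW.

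\emph{Experimental signatures} -- Extrapolating Eq.~(\ref{main}) gives $n_*\approx1.41$, $|U_*|\approx21J$ on the square lattice and $n_*\approx1.39$, $|U_*|\approx33J$ on the cubic lattice. For the latter, Eq.~(\ref{window}) suggests a near-critical range $1.1\lesssim n\lesssim1.6$. A trap finds the QCP without any tuning of the density. By Eq.~(\ref{kappa}), when $|U|$ is lowered from the DSF side, atomic coherence first appears in the shell where $n=n_*$, and it does so continuously. As the shell widens, density steps develop at its edges.

At unit filling the gap (\ref{gap}) can be measured by Bragg spectroscopy at the zone corner. Its ratio to the dimer bandwidth $zJ_{\rm ex}/2$ is $6\sqrt{z-2}\,J/|U|$, about $0.3$ on the cubic lattice at $|U|=40J$. A superlattice of amplitude $V<2K$ tilts the order to $\cos\Theta\simeq V/2K$ and so measures $K$ directly. On the honeycomb and diamond lattices the gap is at most of order $J^4/|U|^3$. They are therefore the better choice for observing the degeneracy.

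\emph{Conclusion} -- The Ising point of the constrained Bose gas survives the fluctuations of the slow dimer mode, but it lies near $n=4/3$. The supersolid degeneracy is lifted by ring exchange, which can be removed by geometry or balanced by flux.

These results differ in status. The bound (\ref{decay}) and the $z=\infty$ energy are rigorous. The operator (\ref{W}), the vanishing of $K$ without plaquettes and the sign of $K$ are exact at fourth order in $J$, for every $z$. Equation (\ref{kappa}) rests on the standard low-energy field theory. The remaining formulas are terms of asymptotic expansions whose remainders we have estimated by power counting, and their values at $z=4,6$ are extrapolations. In particular, we have not shown that the phase (\ref{SS}) persists down to $d=3$. Nor do we give a mathematical proof of dimer long-range order at finite $U$, of the kind recently obtained for fermions \cite{MS}.

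\end{document}
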